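# A short proof of the subnormal verbal embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikaelian proved that, for every non-trivial set of words $V$, every countable group embeds subnormally in a two-generator group $G$ with image inside the verbal subgroup $V(G)$, and that solvability can be preserved. The known construction uses three successive wreath products and a sparse-support argument of P. Hall. We give a self-contained proof that needs neither the middle wreath product nor Hall's argument. The embedding is given by one explicit commutator.

## 1. The theorem and earlier proofs

A set $V$ of group words in $X_1,X_2,\dots$ is *non-trivial* if it contains a word that is not $1$ in the free group. The *verbal subgroup* $V(G)$ is generated by all values in $G$ of the words in $V$. A subgroup $H\le G$ is *subnormal of defect at most 2* if $H\trianglelefteq K\trianglelefteq G$ for some $K$.

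**Theorem.** *Let $H$ be a group and $V$ a non-trivial set of words.*

**A.** *If $H$ is infinite, there is a group $G$ with $|G|=|H|$ and a subnormal subgroup $\tilde H\cong H$ such that $\tilde H\le V(G)$.*

**B.** *If $H$ is finite or countable, there is a two-generator group $G$ with a subnormal subgroup $\tilde H\cong H$ such that $\tilde H\le V(G)$.*

**C.** *If $H$ is solvable, the groups $G$ in A and B can be chosen solvable.*

*In all cases $\tilde H$ can be taken of defect at most 2.*

Statements A, B and C are Theorem 1 of Mikaelian [8]. They extend the two-generator embedding theorem of Higman, Neumann and Neumann [6], its solvable version due to Neumann and Neumann [12], and its subnormal version due to Hall and Dark [3].

### The simplest earlier proof

Mikaelian developed the construction further in [9, 10]. The simplest form I know is set out in [11, §2.1] and, for $H=\mathbb Q$, by Darbinyan and Mikaelian [2, §4]. It first uses the fact that nilpotent groups satisfy no common law to choose a free nilpotent group $N$ with $V(N)\ne1$. It then makes three embeddings.

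1. Embed $H$ in $V(M)$ for a subgroup $M\le H\operatorname{Wr}N$.
2. Embed $M$ in the derived subgroup of a countable group $D\le M\operatorname{Wr}\mathbb Z$.
3. Place all elements of $D$ at the positions $1,2,4,8,\dots$ of a sequence. By an argument of Hall [5], this sequence and the shift generate a subgroup of $D\operatorname{Wr}\mathbb Z$ containing a copy of $D'$.

Without the verbal condition, two wreath products have long been known to suffice [12]. Short proofs of that case are given by Galvin [4] and Darbinyan [1].

### What is new

Steps 2 and 3 serve to put all of $M$ inside $G$. This is unnecessary. It is enough to put a single element $a$ of $M$ inside $V(G)$.

We arrange that $a=w(x,y)$, where $w$ is a two-variable consequence of $V$ that vanishes when either variable is $1$. We then use a sequence of the form

$$
(\dots,1,\;1,\;x,\;y,\;1,\;*,\;1,\;*,\;1,\;*,\dots).
$$

Its only two adjacent non-trivial entries are $x$ and $y$. Evaluating $w$ on the sequence and its shift therefore isolates $a$ in one coordinate, and at the same time shows that the result lies in $V(G)$. This observation replaces steps 2 and 3. The verbal theorem thus needs no more wreath products than the classical one.

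The remaining ingredients are known:

- The functions $r_h$ in §4 are Mikaelian's form [9, 11] of a device from [12].
- Storing data at odd positions is an idea from Galvin's proof [4] of the classical theorem.
- The matrix calculation in §3 is a standard form of Magnus's argument [7] that free groups are residually nilpotent; compare [13, §6.1].

All of these are proved below. No embedding theorem or result on varieties of groups is used.

## 2. Notation

Write $[p,q]=pqp^{-1}q^{-1}$. A homomorphism $K\to L$ maps $V(K)$ into $V(L)$. In particular $V(K)\trianglelefteq K$, so a commutator lies in $V(K)$ whenever one of its two entries does.

The wreath product $A\operatorname{Wr}B$ is the semidirect product $A^B\rtimes B$. Here $A^B$ is the group of all functions $B\to A$ under pointwise multiplication, and

$$
(bfb^{-1})(z)=f(zb)\qquad(b,z\in B,\ f\in A^B).
$$

If $A$ and $B$ are solvable, so is $A\operatorname{Wr}B$, because $A^B$ has the same derived length as $A$.

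## 3. Choosing the word

Let $F$ be the free group on $X,Y$.

**Lemma.** *There are a word $w\in V(F)$ and elements $x,y$ of a nilpotent group $N$ such that*

$$
w(X,1)=w(1,Y)=1\qquad\text{and}\qquad a=w(x,y)\ \text{has infinite order}.
$$

*Proof.* Take a non-trivial word $X_{i_1}^{k_1}\cdots X_{i_m}^{k_m}$ in $V$, written with non-zero exponents and distinct neighbouring indices. Substituting $Y^iXY^{-i}$ for $X_i$ gives

$$
u=Y^{i_1}X^{k_1}Y^{i_2-i_1}X^{k_2}\cdots X^{k_m}Y^{-i_m}\in V(F),
$$

and all the exponents here are non-zero. Put $w=XuX^{-1}u^{-1}\in V(F)$. Being a commutator, $w$ vanishes on cyclic groups, so $w(X,1)=w(1,Y)=1$. No cancellation occurs in $XuX^{-1}u^{-1}$, so

$$
w=X^{e_1}Y^{e_2}X^{e_3}\cdots Y^{e_s}\qquad\text{with } s>0 \text{ and all } e_j\neq0 .
$$

Let $N$ be the nilpotent group of upper unitriangular integer matrices of size $s+1$. In terms of matrix units, put

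$$
P=E_{12}+E_{34}+\cdots,\qquad Q=E_{23}+E_{45}+\cdots,\qquad x=I+P,\qquad y=I+Q .
$$

Since $P^2=Q^2=0$,

$$
a=w(x,y)=(I+e_1P)(I+e_2Q)(I+e_3P)\cdots(I+e_sQ).
$$

Both $P$ and $Q$ lie on the first superdiagonal. So in the expansion only the term $e_1\cdots e_s\,PQP\cdots Q$ contributes to the entry $(1,s+1)$, and this entry is $e_1\cdots e_s\ne0$. Hence $a\ne I$. Passing from $a$ to $a^n$ multiplies the first non-zero superdiagonal by $n$, so $a$ has infinite order. ∎

## 4. Proof of the theorem

Fix $w,N,x,y,a$ as in the Lemma, and let $W=H\operatorname{Wr}N$. For $h\in H$ define two elements of $H^N$:

- $\delta(h)$ has value $h$ at the identity of $N$, and $1$ elsewhere;
- $r_h$ has value $h$ at $a,a^2,a^3,\dots$, and $1$ elsewhere.

The map $\delta\colon H\to W$ is an embedding. The function $ar_ha^{-1}$ has value $h$ at $1,a,a^2,\dots$, and $1$ elsewhere. Since $a$ has infinite order, it follows that

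$$
[a,r_h]=\delta(h). \tag{1}
$$

### Part A

Let $G=\langle x,\,y,\,r_h\ (h\in H)\rangle\le W$. Then $a=w(x,y)\in V(G)$, so $\delta(H)\le V(G)$ by (1). Since $\delta(H)$ is a direct factor of $H^N$,

$$
\delta(H)\trianglelefteq G\cap H^N\trianglelefteq G .
$$

If $H$ is infinite, then $G$ is generated by at most $|H|$ elements and contains a copy of $H$. Hence $|G|=|H|$.

### Part B

List the elements of $H$ as $h_1,h_2,\dots$, allowing repetitions. We work in $W\operatorname{Wr}\langle t\rangle$, where $t$ has infinite order, and identify the base group with $W^{\mathbb Z}$. Let $\varepsilon\colon W\to W^{\mathbb Z}$ be the embedding at coordinate $0$. Define $g\in W^{\mathbb Z}$ by

$$
g(0)=x,\qquad g(1)=y,\qquad g(2k+1)=r_{h_k}\quad(k\ge1),\qquad g(i)=1\ \text{ otherwise}.
$$

Let $G=\langle g,t\rangle$. It contains the shifts $g_n=t^ngt^{-n}$, which satisfy $g_n(i)=g(i+n)$.

The $i$-th coordinate of $w(g,g_1)$ is $w\bigl(g(i),g(i+1)\bigr)$. For $i=0$ this is $w(x,y)=a$. For $i\ne0$ at least one of $g(i)$ and $g(i+1)$ is $1$, so the coordinate is $1$. Therefore

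$$
\varepsilon(a)=w(g,g_1)\in V(G). \tag{2}
$$

Commutators in $W^{\mathbb Z}$ are computed coordinatewise, so (1) and (2) give

$$
\varepsilon\delta(h_k)=\varepsilon\bigl([a,r_{h_k}]\bigr)=[\varepsilon(a),\,g_{2k+1}]\in V(G). \tag{3}
$$

Thus $\tilde H=\varepsilon\delta(H)$ is a copy of $H$ inside $V(G)$. It is a direct factor of the group $K=(H^N)^{\mathbb Z}$, which is normal in $W\operatorname{Wr}\langle t\rangle$. Hence

$$
\tilde H\trianglelefteq G\cap K\trianglelefteq G .
$$

### Part C

If $H$ is solvable, then so are $W$ and $W\operatorname{Wr}\langle t\rangle$. The groups constructed in A and B are subgroups of these. ∎

## 5. Remarks

**The explicit embedding.** By (2) and (3), the embedding in B is

$$
h_k\longmapsto\bigl[\,w(g,\,tgt^{-1}),\ t^{2k+1}g\,t^{-2k-1}\,\bigr].
$$

As a word in $g$ and $t$, this depends only on $w$ and $k$.

**The defect.** For B, the paper [8, §3] gives defect 6 and announces that 4 is possible. The bound 2 comes simply from viewing $H$ as a coordinate subgroup of the iterated wreath product, an observation that also applies to the earlier construction.

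It is known that the defect cannot always be 1 [8, Theorem 2]. For a direct example, let $V=\{[X_1,X_2]\}$ and let $H$ be infinite dihedral, with characteristic cyclic subgroup $C$ of index 2. If $H\trianglelefteq G$, then $C\trianglelefteq G$. Since $\operatorname{Aut}C$ is abelian, $V(G)=G'$ centralizes $C$. But $H$ does not centralize $C$, so $H\not\le V(G)$.

**All word sets at once.** If solvability is not required, the matrices can be omitted: take $N=F$, $x=X$ and $y=Y$. Then one group $G$ in B can serve for every $V$. Each of the countably many non-trivial words gives a word $w$ as in §3, and hence functions $r_h$ for $h\in H$. List all these functions at the positions $3,5,7,\dots$ of $g$. The calculations (2) and (3) apply to each $w$, so $\tilde H\le V(G)$ for every non-trivial $V$ simultaneously.
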